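# Keeping Neighbors Together: The Approximability of Correlated School Lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A district has fixed each student's probability of attending each school. Among the lotteries that implement these probabilities, it seeks one that maximizes the expected number of same-community pairs who share a school. Ashlagi and Shi (2014) posed this problem, showed that it is NP-hard, and proposed a heuristic. We determine when a constant fraction of the optimum can be guaranteed in polynomial time, assuming P ≠ NP. With exact capacities no constant fraction can be guaranteed, even if communities have at most two members. If the largest community has $m$ members and each school may add $b(m)$ seats, a constant fraction is attainable if and only if $b(m)/m$ is bounded away from zero. With $m-1$ extra seats the problem separates into optimal transport problems, and the best guarantee is exactly one half.

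## 1 Introduction

**Motivation.** School choice scatters neighborhoods. Seats at popular schools are rationed by lottery, so children from the same block, or the same family, often end up apart. Some of this dispersion can be removed without changing anyone's chances. Many lotteries generate the same assignment probabilities, and they differ in how often neighbors win and lose together.

Ashlagi and Shi (2014) proposed selecting the lottery that maximizes *cohesion*, the expected number of same-community pairs assigned to the same school. They showed that the problem is NP-hard and gave a heuristic that raises cohesion substantially on Boston data. This leaves open whether an efficient procedure can come with a guarantee. Can a district always secure a fixed fraction of the best possible cohesion? If not, how much flexibility in its capacities does it need?

**Results.** We answer both questions. Let $m$ be the size of the largest community. Assuming P ≠ NP, the fraction of the optimum that can be guaranteed in polynomial time is as follows. Assignment probabilities are preserved exactly in every case.

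| Extra seats per school | Best guarantee |
|---|---|
| none | no positive constant, even if $m=2$ |
| $\lceil \eta m\rceil$, for $0<\eta<1$ | at least $\eta/4$, and tending to $0$ with $\eta$ |
| $m-1$ or more | exactly $1/2$ (and $1$ for each fixed $m$) |

The main result is the first row (Theorem 1). It is most striking when communities are pairs of siblings. One extra seat per school then lets the district match the optimum, while without that seat it cannot guarantee even one percent.

The proof represents a school market as a flow network in which cohesion measures how concentrated the flow is. We show that it is NP-hard to distinguish networks with a perfectly concentrated flow from networks in which every flow is thinly spread almost everywhere (Proposition 3). The same result yields the negative part of the second row.

**Related Literature.** A large literature first chooses assignment probabilities and then implements them by a lottery (Hylland and Zeckhauser 1979; Bogomolnaia and Moulin 2001; Budish, Che, Kojima and Milgrom 2013). The closest paper is Ashlagi and Shi (2014). To our knowledge, neither a constant-factor guarantee nor the impossibility of one was known for their problem. Bronfman, Alon, Hassidim and Romm (2018) show that it is NP-hard to decide whether given probabilities can be implemented with *all* couples kept together, and they respond by perturbing the probabilities. Their hardness result does not preclude a good approximation to the number of couples kept together.

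Our positive results combine two known tools. Nguyen, Peivandi and Vohra (2016) round fractional allocations of bundles of size at most $m$ while exceeding each supply by at most $m-1$. Proposition 1 applies their method. Lemma 1 is a deterministic version of the correlated rounding of Kleinberg and Tardos (2002). The optimality of $1/2$ adapts the covering construction of Feige (1998). Cardinal and Dumeunier (2008) obtained the same constant for a deterministic covering problem with no prescribed probabilities.

To prescribe probabilities without knowing a solution, we use the symmetry of graph coloring, following Feige, Halldórsson, Kortsarz and Srinivasan (2002). We compose the resulting game with an expander, an idea related to fortification (Moshkovitz 2014). Substituting a construction into itself is also a familiar way to amplify hardness (Karger, Motwani and Ramkumar 1997). The new step makes substitution work for divisible flows, by maintaining a separate bound for flows of small value.

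Section 2 sets up the model and Section 3 states the main results. Section 4 gives two extensions, Section 5 explains the hardness proof, and Section 6 concludes. All proofs are in the Appendix.

## 2 Model

**Students and Schools.** There are finite sets $I$ of students and $S$ of schools. School $s$ has an integer capacity $q_s\ge0$. Students are partitioned into communities, the largest of which has $m\ge2$ members. Our negative results carry over to any model that also allows overlapping communities. The positive results use disjointness.

**Assignments and Cohesion.** An assignment is a map $a:I\to S$, which we identify with its 0–1 matrix. It is *$b$-feasible* if each school $s$ receives at most $q_s+b$ students. If $n_{cs}(a)$ members of community $c$ attend $s$, the cohesion of $a$ is
$$f(a):=\sum_c\sum_s\binom{n_{cs}(a)}{2}.$$

**Lotteries.** A *market* also specifies a nonnegative rational matrix $p$ with $\sum_s p_{is}=1$ and $\sum_i p_{is}\le q_s$.

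**Definition 1.** A *$b$-implementation* is a distribution over $b$-feasible assignments with mean $p$. Its cohesion is the expectation of $f$. The largest cohesion of a $b$-implementation is denoted by $V_b$.

By the Birkhoff–von Neumann theorem, a $0$-implementation exists and can be computed in polynomial time. The problem of Ashlagi and Shi is to attain $V_0$.

**Definition 2.** An *$(\alpha,b)$-algorithm* runs in polynomial time and outputs a $b$-implementation with cohesion at least $\alpha V_0$, as a list of assignments and probabilities.

Students $i$ and $j$ share a school with probability at most $o_{ij}:=\sum_s\min\{p_{is},p_{js}\}$. Let $U$ be the sum of $o_{ij}$ over all same-community pairs. Then
$$V_0\le V_1\le\dots\le V_\infty\le U.$$
Our negative results hold against the smallest of these benchmarks, and our constant-factor guarantees hold against the largest.

## 3 Maximizing Cohesion

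### 3.1 Lottery Design as an Optimal Transport

The restriction of an implementation to a community $c$ is a coupling of the distributions $(p_i)_{i\in c}$. It therefore contributes at most the value of the multi-marginal transport problem
$$V^c:=\max\Big\{\mathbb E\sum_{\{i,j\}\subseteq c}\mathbf 1\{a(i)=a(j)\}\;:\;a(i)\sim p_i\text{ for all }i\in c\Big\}.$$
Capacities are the only link between these problems, and $m-1$ extra seats remove it.

**Proposition 1 (Separation).** *We have $V_{m-1}=V_\infty=\sum_cV^c$. Given a coupling for each community, as a list, one can compute in polynomial time an $(m-1)$-implementation whose cohesion is at least the sum of theirs.*

For fixed $m$, each transport problem is a linear program with at most $|S|^m$ variables. For general $m$ we use the following bound.

**Lemma 1.** *For each community $c$, one can compute in polynomial time a coupling with cohesion at least $\frac12\sum_{\{i,j\}\subseteq c}o_{ij}$.*

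### 3.2 Exact Capacities

When capacities are exact, admitting two siblings to a full school displaces two other students, who displace others in turn. These chains make the problem hard to approximate, even when each community's own problem is trivial.

**Theorem 1 (No Constant Guarantee).** *For every $\alpha\in(0,1)$, given a market and a number $F$, it is NP-hard to distinguish $V_0\ge F$ from $V_0<\alpha F$. This holds even if $m=2$ and each student has positive probability at no more than two schools. In particular, there is no $(\alpha,0)$-algorithm unless P = NP.*

### 3.3 Extra Seats

**Theorem 2 (Extra Seats).**

1. *There is a $(\frac12,m-1)$-algorithm, and its cohesion is at least $U/2$. For each fixed $m$ there is a $(1,m-1)$-algorithm.*
2. *For $1\le b<m-1$, one can compute in polynomial time a $b$-implementation with cohesion at least $\frac{b}{4(m-1)}U$.*
3. *For every $\alpha\in(0,1)$ there is $\eta>0$ such that, for each fixed $m\ge2$ and each integer $0\le b\le\eta m$, it is NP-hard to distinguish $V_0\ge F$ from $V_b<\alpha F$.*
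4. *For every $\varepsilon\in(0,\frac12)$, when $m$ is unrestricted, it is NP-hard to distinguish $V_0\ge F$ from $V_\infty<(\frac12+\varepsilon)F$.*

Parts 1 and 4 identify $1/2$ as the exact threshold. Parts 1–3 determine how much flexibility a constant guarantee requires.

**Corollary 1.** *Assume P ≠ NP, and let $b(m)$ be a nonnegative integer computable in time polynomial in $m$. An $(\alpha,b(m))$-algorithm exists for some constant $\alpha>0$ if and only if $\inf_{m\ge2}b(m)/m>0$.*

The required number of seats is thus governed by the size of communities, regardless of the number of students or schools.

## 4 Extensions

### 4.1 Large Markets

If there are many more communities than schools, a few communities can absorb the fluctuations created by all the others.

**Proposition 2.** *One can compute in polynomial time a $0$-implementation with cohesion at least $U/2-|S|\binom m2$. For fixed $m$, the term $U/2$ can be replaced by $V_0$. For unrestricted $m$, it cannot be replaced by $(\frac12+\varepsilon)V_0$ for any $\varepsilon>0$, unless P = NP.*

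### 4.2 Choosing a Single Assignment

The difficulty in Theorem 1 persists when the district need not respect any probabilities.

**Corollary 2.** *Suppose each student has two acceptable schools, and some students form disjoint couples. All students must be placed at acceptable schools within capacities. Unless P = NP, the maximum number of couples placed together cannot be approximated within any constant factor in polynomial time.*

## 5 A Proof Sketch for Theorem 1

Regard the nodes of a directed graph as schools and its arcs as students. Each student either stays at the tail of her arc or moves to its head. If every school must be exactly full, the movers form a flow. A community gains when its members move together, so cohesion rewards concentration.

A *network* is an acyclic directed multigraph with positive capacities, a source and a sink, in which every arc lies on a source–sink path. Some arcs of capacity $1$ are called *gates*, and every source–sink path contains the same number $\ell\ge1$ of gates. Let $K$ be the total capacity leaving the source. A flow $x$ of value $|x|$ then satisfies
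$$|x|\le K,\qquad\sum_{\text{gates }e}x_e=\ell|x|.$$
A flow is *perfect* if it has value $K$ and every gate carries $0$ or $1$. For a fixed $\varepsilon$, we measure concentration by
$$H(x):=\sum_{\text{gates }e:\ x_e>\varepsilon}x_e .$$

We reduce from a gap version of 3-coloring. A YES graph is 3-colorable, whereas every 3-coloring of a NO graph fails on a fixed fraction of the edges (Fact 1 in the Appendix).

**Proposition 3 (Concentrating a Flow).** *For every $\varepsilon\in(0,1)$ there are integers $Q,C$ and a polynomial-time algorithm that maps a graph $G$ to a network with integer $K$ and a flow $\bar x$ of value $K$, such that:*

- *(a) Capacities are multiples of $1/Q$ and at most $K$. The number of nodes plus arcs is at most $CK$, and $K$ is polynomially bounded in the size of $G$.*
- *(b) If $G$ is a YES graph, $\bar x$ is the mean of a random perfect flow whose entries are multiples of $1/Q$.*
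- *(c) If $G$ is a NO graph, every flow satisfies $H(x)\le\varepsilon\ell|x|$.*

The network is built recursively. One stage encodes a bipartite constraint system, with a copy of the previous network for each vertex and label. Each unit of flow crosses one copy on the left and one on the right. For a NO graph, few pairs of heavily used labels are consistent, so almost every unit crosses at least one lightly used copy.

If lightly used copies contribute almost nothing to $H$, each level of the recursion nearly halves the ratio $H(x)/(\ell|x|)$. This premise must be maintained, because a small flow can always concentrate somewhere. We therefore put many stages in series and separate them by expanders of rapidly increasing degree. After a small flow has concentrated once, the set it can reach is small by the standard of every later expander, so little of it can concentrate again.

Finally, we replace each gate by a fixed-size arrangement of couples in which a small flow unites very few couples.

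## 6 Conclusion

Unless P = NP, a district that insists on both exact probabilities and exact capacities cannot efficiently guarantee any fixed share of the best cohesion. Flexibility proportional to community size is necessary and sufficient for such a guarantee. With $m-1$ extra seats the optimal share is one half.

These are worst-case statements, and they are compatible with the good performance of heuristics on data. We have not determined how quickly the best guarantee under exact capacities decays with the size of the market.

## References

Arora, S., and B. Barak (2009). *Computational Complexity: A Modern Approach*. Cambridge University Press.

Ashlagi, I., and P. Shi (2014). Improving community cohesion in school choice via correlated-lottery implementation. *Operations Research* 62, 1247–1264.

Bogomolnaia, A., and H. Moulin (2001). A new solution to the random assignment problem. *Journal of Economic Theory* 100.

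Bronfman, S., N. Alon, A. Hassidim, and A. Romm (2018). Redesigning the Israeli medical internship match. *ACM Transactions on Economics and Computation* 6.

Budish, E., Y.-K. Che, F. Kojima, and P. Milgrom (2013). Designing random allocation mechanisms: theory and applications. *American Economic Review* 103.

Cardinal, J., and C. Dumeunier (2008). Set covering problems with general objective functions. arXiv:0802.2184.

Feige, U. (1998). A threshold of ln n for approximating set cover. *Journal of the ACM* 45.

Feige, U., M. Halldórsson, G. Kortsarz, and A. Srinivasan (2002). Approximating the domatic number. *SIAM Journal on Computing* 32.

Grötschel, M., L. Lovász, and A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.

Hylland, A., and R. Zeckhauser (1979). The efficient allocation of individuals to positions. *Journal of Political Economy* 87.

Karger, D., R. Motwani, and G. Ramkumar (1997). On approximating the longest path in a graph. *Algorithmica* 18.

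Kleinberg, J., and É. Tardos (2002). Approximation algorithms for classification problems with pairwise relationships. *Journal of the ACM* 49.

Moshkovitz, D. (2014). Parallel repetition from fortification. *Proceedings of FOCS*.

Nguyen, T., A. Peivandi, and R. Vohra (2016). Assignment problems with complementarities. *Journal of Economic Theory* 165, 209–241.

Petrank, E. (1994). The hardness of approximation: gap location. *Computational Complexity* 4.

Raz, R. (1998). A parallel repetition theorem. *SIAM Journal on Computing* 27.

## Appendix

### A.1 Preliminaries

We use three published results for the reductions.

**Fact 1** (Petrank 1994; Feige et al. 2002). For some $\gamma>0$, it is NP-hard to distinguish 5-regular graphs that are 3-colorable (YES) from 5-regular graphs in which every 3-coloring leaves at least a $\gamma$ fraction of the edges monochromatic (NO).

**Fact 2** (Raz 1998). If a two-prover one-round game has value at most $1-\gamma'$, the value of its $t$-fold parallel repetition is exponentially small in $t$. The rate depends only on $\gamma'>0$ and the sizes of the answer sets.

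**Fact 3** (explicit expanders and the mixing lemma; see Arora and Barak 2009). For every $\lambda>0$ there is $h$ such that, for every $n$, one can construct in time polynomial in $n$ permutations $\varphi_1,\dots,\varphi_h$ of $[n]$ with
$$\frac1h\sum_{i=1}^h|\varphi_i(A)\cap B|\le\frac{|A||B|}{n}+\lambda\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq[n].$$
To obtain this form, take a power of a constant-degree expander and split its bipartite double cover into perfect matchings.

**The Coloring Game.** Fix a 5-regular graph $G$ and an integer $t$. Let $\mathcal V$ be the set of $t$-tuples of edges, let $n:=|\mathcal V|$, and let $\mathcal W$ be the set of $t$-tuples of vertices. Call $v\in\mathcal V$ and $w\in\mathcal W$ neighbors if they are incident in every coordinate. Each $v$ has $2^t$ neighbors and each $w$ has $5^t$.

A label of $v$ is a tuple of proper colorings of its $t$ edges. After orienting the edges, the labels form a fixed set $\Omega$ of size $6^t$. A label of $w$ is an element of $\Gamma:=[3]^t$. For neighbors, restriction gives a $2^t$-to-one map $\pi_{vw}:\Omega\to\Gamma$. A labeling satisfies the pair $(v,w)$ if $\pi_{vw}$ maps the label of $v$ to that of $w$.

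For a YES graph, take a proper coloring and permute its colors uniformly and independently in each coordinate. The resulting *random consistent labeling* satisfies every pair, and each $v$ receives a uniform label.

For a NO graph, the game with $t=1$ has value at most $1-\gamma/2$. By Fact 2, for each $\delta>0$ there is a constant $t$ such that no labeling satisfies more than a $\delta$ fraction of the pairs. We then say that the game has *soundness* $\delta$.

The next four lemmas are proved in Section A.3.

**Lemma A.1 (Collisions).** *Let $G$ be a NO graph and let the game have soundness $\delta$. Let $\Lambda_v,\Lambda'_v\subseteq\Omega$ have size at most $T$ for all $v$. If $w$ is uniform and $v,v'$ are independent uniform neighbors of $w$, then*
$$\Pr\big[\pi_{vw}(\Lambda_v)\cap\pi_{v'w}(\Lambda'_{v'})\ne\emptyset\big]\le T^2\delta.$$

**Lemma A.2 (An Expanding Constraint System).** *For every $\lambda>0$ one can construct from $G$, in polynomial time, a $D$-regular bipartite multigraph with $n$ vertices on each side, and two maps $\pi_e,\pi'_e:[R]\to\Gamma$ for each edge $e=(u,u')$. The numbers $D,R,|\Gamma|$ depend only on $\lambda$, and every fiber of every map has size $R/|\Gamma|$. Moreover:*

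- *(i) For a YES graph, there are random labels $\omega_u$, each uniform on $[R]$, such that $\pi_e(\omega_u)=\pi'_e(\omega_{u'})$ on every edge.*
- *(ii) For a NO graph, give each vertex $u$ a list $\Lambda_u\subseteq[R]$ of size at most $T$, where $T\ge1$, with at most $k$ nonempty lists on each side. Then at most $2T\lambda Dk$ edges collide, meaning that $\pi_e(\Lambda_u)\cap\pi'_e(\Lambda_{u'})\neq\emptyset$.*

A *braid* consists of $g$ arc-disjoint paths of unit-capacity arcs, called wires, with a common first node and a common last node. In each of $r$ successive layers, the wires are paired by a perfect matching. Within a layer, each wire passes through a private node and then through a *junction* shared with its partner. An integral flow *fills* a junction if it uses both entering arcs.

**Lemma A.3 (Braids).** *For every $r\ge1$ and even $g$, there is a braid in which every integral flow of value $y\le4^{-r-3}g$ fills at most $2y$ junctions.*

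The last lemma turns a randomized procedure into an explicit short lottery.

**Lemma A.4 (Pruning).** *Consider a process whose states $\zeta$ have encodings of polynomial length. Each state has a rational matrix $P(\zeta)$, a rational score $\Psi(\zeta)$ and a list of successors, all computable in polynomial time. Suppose that:*

- *some distribution over the successors of each $\zeta$ has mean matrix $P(\zeta)$ and mean score at least $\Psi(\zeta)$;*
- *every sequence of successors reaches a terminal state, whose only successor is itself, within polynomially many steps.*

*Then, from any $\zeta_0$, one can compute in polynomial time a distribution over terminal states with mean matrix $P(\zeta_0)$ and mean score at least $\Psi(\zeta_0)$.*

### A.2 Proof of Main Results

**Proof of Proposition 1.** Restricting an implementation to each community gives $V_{m-1}\le V_\infty\le\sum_cV^c$. It remains to prove the algorithmic statement. We use the iterative rounding of Nguyen, Peivandi and Vohra (2016).

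Let the coupling of $c$ put weight $y^0_{ck}$ on the assignment $a_{ck}:c\to S$, which sends $n_{cks}$ students to $s$. For weights $y\ge0$ with $\sum_ky_{ck}=1$ for all $c$, define the mean and worst-case loads
$$\mu_s(y):=\sum_{c,k}y_{ck}n_{cks},\qquad w_s(y):=\sum_c\max_{k:\,y_{ck}>0}n_{cks}.$$
A state is a pair $(y,A)$ with $A\subseteq S$, such that $\mu_s(y)\le q_s$ for $s\in A$ and $w_s(y)\le q_s+m-1$ for $s\notin A$. Its matrix is $\sum y_{ck}a_{ck}$ and its score is $\sum y_{ck}f(a_{ck})$. The initial state is $(y^0,S)$. A state is terminal if $y$ is integral, in which case it describes an $(m-1)$-feasible assignment.

Let $\mathcal P(y,A)$ be the polytope of weights that are supported within the support of $y$ and satisfy $\mu_s\le q_s$ on $A$. In polynomial time, write $y$ as a convex combination of its vertices (Grötschel, Lovász and Schrijver 1988). These have polynomial encoding length, because the polytope depends on $y$ only through its support.

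We claim that each fractional vertex $y'$ has a school $s\in A$ with $w_s(y')\le q_s+m-1$. Let $\mathcal C'$ be the set of communities with $J_c\ge2$ positive weights in $y'$, and restrict all constraints to these weights. Since $y'$ is a vertex, the rows of $\mathcal C'$ extend to a nonsingular square system by adding the rows of a set $A^*\subseteq A$ of schools with $\mu_s(y')=q_s$. Thus $|A^*|=\sum_{c\in\mathcal C'}(J_c-1)\ge1$.

Put $d_s:=w_s(y')-\mu_s(y')\ge0$. Bounding each maximum by a sum gives
$$\sum_{s\in S}d_s\le\sum_{c\in\mathcal C'}(J_c-1)|c|\le m|A^*|.$$
If the claim fails, then $d_s\ge m$ on $A^*$ by integrality, and equality holds throughout. Hence $d_s=0$ outside $A^*$, and the positively weighted assignments of each $c\in\mathcal C'$ use disjoint sets of schools. Their weights are below one, so every school they use has $d_s>0$ and lies in $A^*$. The rows of $A^*$ therefore sum to $\sum_{c\in\mathcal C'}|c|\cdot(\text{row of }c)$. This contradicts nonsingularity and proves the claim.

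The successors of $(y,A)$ are $(y',A)$ for the integral vertices in the decomposition and $(y',A\setminus\{s\})$ for the fractional ones. Supports only shrink, so these are states. The process ends within $|S|+1$ steps, and Lemma A.4 applies. ∎

**Proof of Lemma 1.** A state is a partial assignment of $c$, with unassigned set $B$. Its matrix has a unit row for each assigned student and the row $p_i$ for each $i\in B$. Its score is the cohesion among assigned students plus $\frac12\sum_{\{i,j\}\subseteq B}o_{ij}$.

If $B\ne\emptyset$, draw $(s,\tau)$ uniformly from $S\times(0,1]$, conditional on $\{i\in B:p_{is}\ge\tau\}$ being nonempty, and assign this set to $s$. There are at most $m|S|$ outcomes, and the process ends within $m$ steps.

Let $Z:=\sum_s\max_{i\in B}p_{is}$. Student $i\in B$ is placed at $s$ with probability $p_{is}/Z$, so the mean of her row remains $p_i$. Two students $i,j\in B$ are both placed with probability $o_{ij}/Z$, and at least one is placed with probability $(2-o_{ij})/Z$. The expected change in score is therefore at least
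$$\frac1Z\sum_{\{i,j\}\subseteq B}\Big(o_{ij}-\frac{o_{ij}}2(2-o_{ij})\Big)\ge0.$$
Apply Lemma A.4, starting from the empty assignment. ∎

**Proof of Proposition 3.** Fix $\varepsilon$. A *construction* is a polynomial-time map $G\mapsto(\mathcal N,\bar x)$ satisfying (a) and (b) for some constants $Q,C$. It has *profile* $(\rho,\sigma)$ if there is $\theta\in(0,1]$, independent of $G$, such that:

- for every $G$, each flow with $|x|\le\theta K$ has $H(x)\le\sigma\ell|x|$;
- for NO graphs, each flow has $H(x)\le\rho\ell|x|$.

A single gate has profile $(1,0)$, with $\theta=\varepsilon$. We show that, for each $\xi\in(0,1)$, a construction with profile $(\rho,\sigma)$ yields one with profile
$$\big(\rho/2+\sigma+\xi,\ \ \sigma+3\xi\big).\tag{A.1}$$
By induction, $d$ applications give profile $(2^{-d}+6d\xi,\,3d\xi)$. Choosing $d$ with $2^{-d}\le\varepsilon/2$ and $\xi:=\varepsilon/(12d)$ then proves the proposition.

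To prove (A.1), we may assume $\rho\le1$, since $H(x)\le\ell|x|$ always. Set
$$T:=1/\theta,\qquad L:=\lceil1/\xi\rceil,\qquad\lambda:=\xi/(2T^3),$$
and take the system of Lemma A.2 for this $\lambda$. Identify each of its sides with $[n]$.

*Step 1: The new network.* A *stage* has the following parts.

- Each left vertex $u$ has an arc of capacity $K$, its *entry hub*, and $R$ copies $\mathcal N_{u,\omega}$ of $\mathcal N$. The sources of these copies are identified with the head of the hub.
- Each right vertex $u'$ has an arc of capacity $K$, its *exit hub*, and $R$ copies $\mathcal N_{u',\omega}$. Their sinks are identified with the tail of the hub.
- Each edge $e=(u,u')$ has a node $(e,z)$ for every $z\in\Gamma$. For every $\omega\in[R]$, one arc runs from the sink of $\mathcal N_{u,\omega}$ to $(e,\pi_e(\omega))$, and one runs from $(e,\pi'_e(\omega))$ to the source of $\mathcal N_{u',\omega}$. These *cross arcs* have capacity $K/D$.

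We put $L$ stages in series. Let $M_1:=D(D+1)T$. For $j=2,\dots,L$ in turn, take $h_j$ permutations $\varphi^j_i$ from Fact 3 with parameter $\xi/M_{j-1}$, and set
$$M_j:=Dh_jM_{j-1}+M_1.$$
For every $u\in[n]$ and $i\in[h_j]$, add a *link* of capacity $K/h_j$ from the head of exit hub $u$ in stage $j-1$ to the tail of entry hub $\varphi^j_i(u)$ in stage $j$.

Merge the tails of the first entry hubs into the source, and the heads of the last exit hubs into the sink. The gates are those of the copies. The new parameters are $K'=nK$ and $\ell'=2L\ell$. Since $L,D,R,|\Gamma|$ and the $h_j$ are independent of $G$, property (a) holds with $Q'=QD\prod_jh_j$ and some constant $C'$.

*Step 2: The mean flow.* Let $\bar x'$ saturate all hubs and links, equal $\bar x/R$ in each copy, and put $K/(DR)$ on each cross arc. Flow is conserved at $(e,z)$ because the fibers of $\pi_e$ and $\pi'_e$ have equal size. Conservation elsewhere is immediate, so $\bar x'$ is a flow of value $K'$ for every $G$.

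For a YES graph, draw the labels of Lemma A.2(i). In every stage, send an independent draw of the random perfect flow of $\mathcal N$ through each copy $\mathcal N_{u,\omega_u}$, on both sides. Saturate the cross arcs of these copies, all hubs and all links. Consistency of the labels gives conservation at each $(e,z)$. This flow is perfect, and its entries are multiples of $1/Q'$. Its mean is $\bar x'$ because each label is uniform. Thus (b) holds.

For the remaining steps, fix a flow $x$ in the new network and decompose it into source–sink paths. Measure flow in units of $K$, and let $y:=|x|/K$. Call a copy *heavy* if it carries more than $\theta$, and *light* otherwise.

In a given stage, each vertex has at most $T$ heavy copies, and each side has at most $Ty$. The flow summed over all copies is $2Ly$. By the profile of $\mathcal N$, light copies therefore contribute at most $\sigma\ell'|x|$ to $H(x)$.

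*Step 3: NO graphs.* Fix a stage, and let $\Lambda_u$ list the labels of the heavy copies at $u$. By Lemma A.2(ii) with $k=Ty$, at most $2T^2\lambda Dy$ edges collide.

A path that crosses two heavy copies in this stage does so along a colliding edge. It leaves its left copy on one of at most $T$ cross arcs belonging to that edge, each of capacity $1/D$. Such paths thus carry at most $2T^3\lambda y=\xi y$.

Every other path crosses at most one heavy copy of the stage. So the flow summed over the heavy copies of the stage is at most $(1+\xi)y$. Over all stages, heavy copies contribute at most $\rho\ell K\cdot L(1+\xi)y$ to $H(x)$. Hence
$$H(x)\le\Big(\frac{\rho(1+\xi)}2+\sigma\Big)\ell'|x|\le\Big(\frac\rho2+\sigma+\xi\Big)\ell'|x|.$$

*Step 4: Small flows.* Let $\theta':=\xi/M_L^2$, which is independent of $G$, and suppose $|x|\le\theta'K'$, that is, $y\le\theta'n$.

Let $B_j$ be the set of entry hubs $u$ of stage $j$ such that $u$ or one of its neighbors has a heavy copy in that stage. Then $|B_j|\le(D+1)Ty=M_1y/D$. A path can cross a heavy copy in stage $j$ only if it enters through $B_j$.

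Let $E_j$ be the set of exit hubs of stage $j$ that are reachable from $B_1\cup\dots\cup B_j$. We have $|E_1|\le D|B_1|$ and $|E_j|\le D(h_j|E_{j-1}|+|B_j|)$, so $|E_j|\le M_jy$ by induction.

For $j\ge2$, both $E_{j-1}$ and $B_j$ have size at most $M_{j-1}y$. By Fact 3, the links between them have total capacity at most
$$\frac{M_{j-1}^2y^2}{n}+\frac{\xi}{M_{j-1}}\,M_{j-1}y\le2\xi y.$$
Every visit of a path to one of the sets $B_j$, except its first, uses such a link. Consequently, the flow through $B_j$, summed over $j$, is at most $y+2\xi Ly\le3\xi Ly$.

A path crosses two copies per stage, so the flow summed over all heavy copies is at most $6\xi Ly$. These copies contribute at most $\ell K\cdot6\xi Ly=3\xi\ell'|x|$ to $H(x)$. Thus $H(x)\le(\sigma+3\xi)\ell'|x|$, which completes (A.1). ∎

**From Networks to Markets.** The next two proofs share one translation. Take a network whose arcs all have capacity one, and a flow $\bar z$ of integer value $\nu$. Schools are nodes and students are arcs. Student $e$ attends the head of $e$ with probability $\bar z_e$, and otherwise its tail.

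An internal node has capacity equal to its out-degree. The source has capacity equal to its out-degree minus $\nu$, and the sink has capacity $\nu$. Expected loads then equal capacities, and total capacity equals the number of students.

Call an assignment *admissible* if each student attends an endpoint of her arc, and call the students at their heads *movers*. Every assignment used by an implementation is admissible. At an internal node, load minus capacity equals the number of entering movers minus the number of leaving movers.

Over all nodes, load minus capacity sums to zero. A $b$-feasible admissible assignment therefore satisfies
$$\sum_{\text{internal nodes}}\big|\text{entering movers}-\text{leaving movers}\big|\le2b|S|.\tag{A.2}$$
The $0$-feasible admissible assignments are exactly the integral flows of value $\nu$.

We apply this translation to the network of Proposition 3, scaled by a multiple $g$ of $Q$. Each arc other than a gate becomes a bundle of parallel unit arcs. Each gate becomes $g$ arc-disjoint paths, in a way specified below. We obtain $\bar z$ by spreading $g\bar x$ evenly over these arcs and paths. The market has polynomial size by (a).

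For a YES graph, scale the random perfect flow by $g$, and route it through a uniformly random subset of the required size in each bundle. This gives a $0$-implementation in which exactly $\ell K$ gates always have all $g$ paths in use.

**Proof of Theorem 1.** Choose an integer $r>8/\alpha$, and apply Proposition 3 with $\varepsilon:=\min\{\alpha/2,\,4^{-r-3}\}$. Let $g:=2Q$. Replace every gate by the braid of Lemma A.3, which has constant size.

The two arcs entering each junction form a community, and all other students are singletons. The two arcs have distinct private tails. So the cohesion of an admissible assignment equals the number of junctions at which both students move.

Let $F:=\ell K\cdot rg/2$. For a YES graph, the implementation above gives $V_0\ge F$.

For a NO graph, take any $0$-feasible admissible assignment. Dividing its flow by $g$ gives a flow $x$ of value $K$ in the original network. The braid at gate $e$ has at most $rgx_e/2$ filled junctions. If $x_e\le\varepsilon$, it has at most $2gx_e$, by Lemma A.3. Cohesion is therefore at most
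$$\frac{rg}2H(x)+2g\ell K\le\Big(\varepsilon+\frac4r\Big)F<\alpha F.\tag{A.3}$$
The theorem follows from Fact 1. ∎

**Proof of Theorem 2.**

*Part 1.* Apply Proposition 1 to the couplings of Lemma 1. For fixed $m$, apply it to optimal couplings.

*Part 2.* Split each community $c$ with $|c|>b+1$ into $\lfloor|c|/(b+1)\rfloor$ groups of size $b+1$ and singletons. At least half of its members belong to full groups. Under a uniformly random split, each pair is thus in the same group with probability at least $b/(2(m-1))$.

Fill the positions one at a time by the method of conditional expectations. This produces a split whose within-group pairs have total overlap $\sum o_{ij}\ge bU/(2(m-1))$, where unsplit communities count as groups. Apply Part 1 with the groups as communities.

*Part 3.* Apply Proposition 3 with $\varepsilon:=\alpha/11$. Choose an integer $J\ge C/\varepsilon$ and set
$$\eta:=\min\Big\{\frac{\varepsilon}{4JC},\frac1{QJ}\Big\}.$$
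It suffices to use communities of size at most $m$. Afterwards we can add a community of $m$ students, each assigned with certainty to a different new school. If $m<QJ$, then $b=0$ and Theorem 1 applies.

Otherwise, let $g$ be the largest multiple of $QJ$ with $g\le m$. Then $b\le2\eta g$. Replace each gate by $J$ new nodes, each with $g/J$ parallel arcs from the gate's tail and $g/J$ parallel arcs to its head. The $g$ arcs from the new nodes to the head form a community, and all other students are singletons. There are $|S|\le JCK$ schools.

Let $F:=\ell Kg^2/4$. For a YES graph, $V_0\ge\ell K\binom g2\ge F$.

For a NO graph, take any $b$-feasible admissible assignment. Within a community, movers never share a school with non-movers. The non-movers are divided among $J$ schools, with at most $g/J$ at each. Over all gates, they contribute at most
$$CK\cdot J\cdot\frac{(g/J)^2}2\le\frac{\varepsilon}2\,\ell Kg^2.$$

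The movers form an acyclic graph. Partition it into paths so that no node is both the start of one path and the end of another. By (A.2), at most $2b|S|$ of these paths have an internal endpoint. Each contains at most $\ell$ community arcs, and each such arc belongs to fewer than $g$ pairs. These paths account for at most
$$2b|S|\ell g\le4\eta JC\,\ell Kg^2\le\varepsilon\,\ell Kg^2$$
pairs.

The remaining paths run from source to sink. Divided by $g$, they define a flow $x$ in the original network, and the pairs among them number at most
$$\frac{g^2}2\sum_{\text{gates }e}x_e^2\le\frac{g^2}2\big(H(x)+\varepsilon\ell K\big)\le\varepsilon\,\ell Kg^2.$$
Total cohesion is at most $\frac52\varepsilon\ell Kg^2=10\varepsilon F<\alpha F$.

*Part 4.* Fix a large integer $k$, let $T:=k^2$, and take the coloring game with soundness $\delta:=k^{-7}$.

There is one community. Its $m$ students are the tuples $(w,v_1,\dots,v_k,\chi)$, where $w\in\mathcal W$, the $v_j$ are neighbors of $w$ (not necessarily distinct), and $\chi$ is a map $\Gamma\to[k]$. The schools are the pairs $(v,\omega)\in\mathcal V\times\Omega$, each with capacity $m$.

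School $(v,\omega)$ is *open* to a student if $v=v_j$ and $\chi(\pi_{vw}(\omega))=j$ for some $j$, which is then unique. Each student has $\sum_j2^t|\chi^{-1}(j)|=|\Omega|$ open schools, and $p$ gives each of them probability $1/|\Omega|$.

For a uniformly random student, each $j$ makes a given school open with probability $1/(nk)$. So every school is open to exactly $Z:=m/n$ students. Counting students gives $Z=2^t5^{t(k-1)}k^{|\Gamma|}\ge k$.

For a YES graph, draw the random consistent labeling. Exactly one school of the form $(v,\omega_v)$ is open to each student, namely the one at $v_j$ with $j=\chi(\text{label of }w)$. Assign her there. This implements $p$, because each $\omega_v$ is uniform. Its cohesion is
$$F:=n\binom Z2=\frac{m(Z-1)}2.$$

For a NO graph, consider any set of $\beta n$ schools, and let $\Lambda_v$ list its labels at $v$. Call $(w,v_1,\dots,v_k)$ *regular* if all $|\Lambda_{v_j}|\le T$ and the sets $\pi_{v_jw}(\Lambda_{v_j})$ are pairwise disjoint. Apply Markov's inequality to the list sizes, and Lemma A.1 with all lists longer than $T$ emptied. The irregular tuples then make up a fraction at most
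$$\frac{k\beta}T+k^2T^2\delta=\frac{\beta+1}k.$$

For a regular tuple, the fraction of maps $\chi$ for which none of the chosen schools is open is at least $(1-1/k)^{\sum_j|\Lambda_{v_j}|}$. Put $\kappa:=-k\ln(1-1/k)\ge1$. By Jensen's inequality, the fraction of students to whom some chosen school is open is at most
$$1-e^{-\kappa\beta}+\frac{\beta+1}k.\tag{A.4}$$

Now take any assignment to open schools, with loads $n_s\le Z$. Let $\tau\in(1/k,1]$ and $r:=\tau-1/k$. Applying (A.4) to the schools with $n_s>\tau Z$ gives
$$\frac1m\sum_s(n_s-\tau Z)^+\le\frac1k+\sup_{\beta\ge0}\big(1-e^{-\kappa\beta}-r\beta\big)=\frac1k+\Big(1-\frac r\kappa+\frac r\kappa\ln\frac r\kappa\Big).$$
The last bracket is nonnegative for $r\in(0,\kappa]$ and integrates to $\kappa/4$ over this interval. For $\tau\le1/k$ the left side is at most $1$. Therefore
$$f(a)\le\frac12\sum_sn_s^2=Z\int_0^1\sum_s(n_s-\tau Z)^+\,d\tau\le mZ\Big(\frac\kappa4+\frac2k\Big).$$
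It follows that $V_\infty/F\le(\kappa/2+4/k)\,k/(k-1)$, which tends to $1/2$ as $k\to\infty$. ∎

**Proof of Corollary 1.** If $b(m)\ge\eta m$ for all $m$, Parts 1 and 2 of Theorem 2 guarantee the fraction $\min\{1/2,\eta/4\}$. If the infimum is zero, then for every $\alpha$ some fixed $m$ has $b(m)\le\eta m$, with $\eta$ as in Part 3. An $(\alpha,b(m))$-algorithm would distinguish the two cases of Part 3 for this $m$. ∎

### A.3 Proofs of the Auxiliary Lemmas

**Proof of Lemma A.1.** Give each $v$ a uniform label from $\Lambda_v$. Independently, let each $w$ pick a uniform neighbor $v'$ and take the projection of a uniform element of $\Lambda'_{v'}$. Use arbitrary labels when a list is empty. The expected fraction of satisfied pairs is at least $T^{-2}$ times the probability in the lemma, and at most $\delta$. ∎

**Proof of Lemma A.2.** Take the coloring game with soundness $\lambda^2$, and permutations $\varphi_1,\dots,\varphi_h$ of $\mathcal V$ from Fact 3 with parameter $\lambda$. The triples $(v,w,v')$ in which $v$ and $v'$ are neighbors of $w$ form a $10^t$-regular bipartite multigraph between two copies of $\mathcal V$.

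Our system has a copy of $\mathcal V$ on each side and the label set $\Omega^h$, identified with $[R]$. For each $i\in[h]$ and each triple, it has an edge $e$ of type $i$ from $\varphi_i^{-1}(v)$ to $v'$. The maps $\pi_e$ and $\pi'_e$ apply $\pi_{vw}$ and $\pi_{v'w}$ to coordinate $i$. Thus $D=10^th$, and all fibers have equal size.

For (i), draw $h$ independent random consistent labelings. In coordinate $i$, the left vertex $u$ receives the label of $\varphi_i(u)$ in the $i$-th labeling, and the right vertex $v'$ receives its own label in that labeling. The resulting labels are uniform and consistent on every edge.

For (ii), apply Lemma A.1 to the $i$-th coordinates of the lists, for each type $i$. At most $T^2\lambda^2nD$ edges collide.

Colliding edges also join vertices with nonempty lists. Split the multigraph of triples into $10^t$ perfect matchings and apply Fact 3 to each. At most $D(k^2/n+\lambda k)$ edges join such vertices. Finally, since a minimum is at most the geometric mean,
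$$\min\{T^2\lambda^2n,\ k^2/n+\lambda k\}\le T\lambda k+\lambda k\le2T\lambda k.\qquad∎$$

**Proof of Lemma A.3.** Choose the $r$ matchings independently and uniformly. Fix an integer $1\le y\le4^{-r-3}g$.

An integral flow of value $y$ is determined by its initial set of wires and $y$ bits per layer. The $i$-th bit says whether the unit on the $i$-th occupied wire switches to its partner. The bit is ignored if the partner is also occupied. There are at most $(eg/y)^y2^{ry}$ such descriptions.

Fix a description. The wires occupied before a layer are then determined by the earlier matchings. Reveal their partners one at a time. This takes at most $y$ steps per layer, and each step fills a junction with conditional probability at most $y/(g-2y)\le2y/g$. The total number $X$ of filled junctions thus satisfies
$$\mathbb E\big[(g/2y)^X\big]\le2^{ry},\qquad\text{so}\qquad\Pr[X\ge2y]\le2^{ry}(2y/g)^{2y}.$$
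Summing over descriptions, the probability of failure at $y$ is at most $(e\,4^{r+1}y/g)^y\le(e/16)^y$. The sum over $y\ge1$ is less than one, so a suitable braid exists. ∎

**Proof of Lemma A.4.** Start with the point mass at $\zeta_0$. In each round, list all successors of the states in the current support. Among distributions on this list with mean matrix $P(\zeta_0)$, compute a basic solution that maximizes the mean score.

By hypothesis this linear program is feasible, and its value is at least the current mean score. The support of a basic solution exceeds the number of matrix entries by at most one. Its encoding length is polynomial, since the program depends only on $\zeta_0$ and the listed states. After polynomially many rounds, all states in the support are terminal. ∎

### A.4 Proofs for the Extensions

**Proof of Proposition 2.** We use a Shapley–Folkman argument. Take the couplings of Lemma 1, or optimal couplings if $m$ is fixed. As in the proof of Proposition 1, decompose $y^0$ into vertices of $\mathcal P(y^0,S)$. At each vertex, at most $|A^*|\le|S|$ communities have fractional weights.

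Give all other communities their selected assignments. The remaining students have a matrix of probabilities that respects the remaining integer capacities, and we implement it by the Birkhoff–von Neumann theorem. This preserves $p$ and loses at most $\binom m2$ per fractional community.

For the last statement, we may assume $\varepsilon<1/2$. Take the market of Theorem 2, Part 4, with $\varepsilon/2$ in place of $\varepsilon$. Replicate its community $r:=\lceil2|S|m^2/\varepsilon\rceil$ times and multiply all capacities by $r$. For a NO graph, cohesion is below $(\frac12+\frac\varepsilon2)rF$. For a YES graph, since $F\ge1$, the stronger guarantee would exceed this number. ∎

**Proof of Corollary 2.** In the market of Theorem 1, let each student accept the two endpoints of her arc. For a YES graph, some feasible assignment unites $F$ couples. For a NO graph, (A.3) shows that every feasible assignment unites fewer than $\alpha F$. ∎
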